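\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rs}{\mathcal{R}_\epsilon}
\newcommand{\oP}{\overline{\Psi}}
\newcommand{\av}{\frac1{|Q(r)|}\int_{Q(r)}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\divo}{div}

\begin{document}
\title{On critical vectorial $p(t,x)$-Laplacian flows with measurable exponents: existence, the pointwise flux law and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
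\maketitle

\begin{abstract}
Diffusion flows whose growth exponent may reach the critical value $1$ can smooth an image and keep its edges. Prasath and Vorotnikov constructed weak solutions of the critical vectorial $p(t,x)$-Laplacian flow for bounded $Y$-semicontinuous exponents, under a concavity assumption on the fidelity term. In their solutions the flux is tied to the gradient only by an integral inequality. We construct solutions for which the flux law holds almost everywhere. No concavity is needed, and the exponent may be unbounded and merely measurable in time. We only ask that $\lambda^{p}$ be integrable for every $\lambda>1$, and that the energy be lower semicontinuous on smooth functions. The first condition is optimal among conditions on the distribution of $p$. The second is necessary for one-dimensional time-independent exponents with a gap above $1$, and in every dimension existence fails for some exponent with values in $\{1,2\}$. We also prove uniqueness when $p$ is nonincreasing in time, and when $p$ is bounded and log-H\"older in space, strongly so on the critical set. An example shows that log-H\"older continuity alone does not give uniqueness.
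\end{abstract}

\section{Conventions}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$ and $Q_t=(0,t)\times\Omega$. Let $p:Q\to[1,\infty)$ be a Borel function with critical set $Y=[p=1]$. Following Prasath and Vorotnikov \cite{PV}, we seek $u:Q\to\R^N$ and $Z:Q\to\M=\R^{N\times n}$ such that
\be\label{main}\left\{\begin{array}{l}
\partial_t u=\divo Z+f(t,x,u),\\
Z=|\nabla u|^{p(t,x)-2}\nabla u,\\
Z\nu=0\ \text{ on }\partial\Omega,\\
u(0)=u_0.\end{array}\right.\ee
The \emph{data} always satisfy the following. We have $u_0\in L^2:=L^2(\Omega)^N$, the function $f$ is measurable in $(t,x)$ and continuous in its last argument, and
\be\label{fid}|f(t,x,v)|\le\tilde f(t,x)+C|v|,\qquad \tilde f\in L^2(Q).\ee
We abbreviate $f(t,x,u(t,x))$ to $f(u)$.

Matrices carry the Frobenius norm. We write $(a,b)=\int_\Omega a\cdot b\,dx$, and $\|\cdot\|$ is the norm of $L^2$. We put $X=C^1(\overline\Omega)^N$ and $p'=p/(p-1)\in(1,\infty]$. The standard radial mollifier supported in the ball $B_\epsilon$ is $\rho_\epsilon$. The gradient and the Hessian of $H:\R^N\to\R$ are $H'$ and $H''$. For $E\subset Q$ we set $E_t=\{x:(t,x)\in E\}$; this notation is not applied to $Q$ itself.

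For $v\in BV(\Omega)^N$, the Lebesgue decomposition of the derivative is $Dv=\nabla v\,dx+D^sv$, see \cite{AFP}. If $u\in L^1(Q)^N$ and $\int_0^T|Du(t)|(\Omega)\,dt<\infty$, then the spatial derivative $Du$ is a finite measure on $Q$. Its absolutely continuous and singular parts are $\nabla u(t)\,dx\,dt$ and $D^su(t)\,dt$.

Suppressing the dependence on $(t,x)$, we let $\psi(A)=|A|^p/p$ for $A\in\M$. The convex conjugate is $\psi^*(B)=|B|^{p'}/p'$ outside $Y$. On $Y$ it is $0$ for $|B|\le1$ and $+\infty$ otherwise. Young's inequality
$$A\cdot B\le|A||B|\le\psi(A)+\psi^*(B)$$
is an equality throughout exactly when $B\in\partial\psi(A)$, and then all three terms equal $|A|^p$. This inclusion means $B=|A|^{p-2}A$, except that for $p=1$ and $A=0$ it means $|B|\le1$.

\section{The functional framework}

\subsection{The energy and its relaxation}

Our first hypothesis replaces boundedness of the exponent:
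\be\label{H1}\int_Q\lambda^{p}\,dx\,dt<\infty\quad\text{for every }\lambda>1.\tag{H1}\ee
Under \eqref{H1}, and also whenever $p$ depends on $t$ only, the energy
$$\Psi_t(v)=\int_\Omega\frac{|\nabla v|^{p(t,x)}}{p(t,x)}\,dx$$
is finite, convex and continuous on $X$ for a.a. $t$. Only such $t$ are considered below. The relaxed energy is
$$\oP_t(v)=\inf\Big\{\liminf_{k\to\infty}\Psi_t(v_k):\ v_k\in X,\ v_k\to v\text{ in }L^2\Big\},\qquad v\in L^2.$$
It is convex and weakly lower semicontinuous. If $\{v_i\}$ is dense in $X$, then $\oP_t(v)=\sup_k\inf_i(\Psi_t(v_i)+k\|v-v_i\|)$, so $\oP$ is jointly measurable in $(t,v)$. By mollification and dominated convergence, $\oP_t\le\Psi_t$ on Lipschitz functions. Since $|A|\le\psi(A)+1$,
\be\label{tv}|Dv|(\Omega)\le\oP_t(v)+|\Omega|.\ee

The second hypothesis says that the energy is lower semicontinuous on smooth functions:
\be\label{H2}\oP_t=\Psi_t\ \text{ on }X\quad\text{for a.a. }t.\tag{H2}\ee
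To obtain an explicit criterion, we introduce the \emph{near-critical set}
$$S=\big\{(t,x)\in Q:\ \text{for some }\lambda>1,\ \lambda^{p'(t,\cdot)}\text{ is integrable on no neighbourhood of }x\big\}.$$

\begin{proposition}\label{p:lower}
Let $|S_t\setminus Y_t|=0$ and $\oP_t(v)<\infty$. Then $D^sv$ is concentrated on $S_t$, and
\be\label{lower}\oP_t(v)\ge\int_\Omega\psi(\nabla v)\,dx+|D^sv|(\Omega).\ee
In particular, $|S\setminus Y|=0$ implies \eqref{H2}.
\end{proposition}

\begin{proof}
Take $v_k\in X$ such that $v_k\to v$ in $L^2$, $\Psi_t(v_k)\to\oP_t(v)$, and $\psi(\nabla v_k)\,dx$ converges weakly-* to a measure $\mu$ on $\Omega$. For a rational matrix $B$, let $O_B$ be the open set of points near which $\psi^*(B)$ is integrable. It contains $\Omega\setminus S_t$, and it is all of $\Omega$ if $|B|\le1$. Young's inequality gives
$$\mu\ge B\cdot Dv-\psi^*(B)\,dx\quad\text{on }O_B.$$
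Separate the absolutely continuous and singular parts, and take the supremum over $B$. The Lebesgue density of $\mu$ is then at least $\psi(\nabla v)$ a.e. on $Y_t\cup(\Omega\setminus S_t)$, hence a.e. The density of $\mu$ with respect to $|D^sv|$ is at least $1$, and it is infinite outside $S_t$. Since $\mu(\Omega)\le\oP_t(v)$, the claims follow.
\end{proof}

\begin{remark}
In \cite{PV} the exponent is bounded and \emph{$Y$-semicontinuous}: if $z_k\to z$ in $Q$ and $p(z_k)\to1$, then $p(z)=1$. This gives $S\subset Y$, so \eqref{H1} and \eqref{H2} hold. For such exponents, bounds like \eqref{lower} go back to \cite{HHL,HHLT,PV}. The inclusion $S\subset Y$ only needs $Y$-semicontinuity of each $p(t,\cdot)$. The set $S$ may even be empty when the essential infimum of $p$ over every ball is $1$. An example is $p'(x)=2+\sum_j2^{-j}(\log^+|x-x_j|^{-1})^{1/2}$, with $\{x_j\}$ dense in $\Omega$.
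\end{remark}

\subsection{Admissible fields}

\begin{definition}
A field $\zeta\in L^1(Q;\M)$ is \emph{admissible} if $\psi^*(\zeta)\in L^1(Q)$ and $\divo\zeta\in L^2(Q)^N$.
\end{definition}

Describing a relaxed convex functional through the values of such fields is an idea from the duality theory of \cite{BD,BV}. We need the following form of it.

\begin{proposition}\label{p:fields}
Assume \eqref{H1}. There is a countable family of admissible fields $\zeta$ such that, for a.a. $z\in Q$, the closure $\mathcal K(z)$ of the set of their values $\zeta(z)$ has these properties:\\
i) $\mathcal K(z)$ contains the closed unit ball;\\
ii) $\mathcal K(z)=\M$ if $z\notin S$;\\
iii) $\mathcal K(z)=\M$ if $z\notin Y$ and \eqref{H2} holds.
\end{proposition}

\begin{proof}
1. For i), take the constant rational matrices in the unit ball. For ii), let $B$ be a rational matrix, $O\Subset\Omega$ a rational ball and $k\in\mathbb N$. Put $I=\{t:\int_O\psi^*(B)\,dx\le k\}$, and take $\zeta=1_I(t)\phi_O(x)B$. Here $\phi_O\in C^1_c(O)$ has values in $[0,1]$ and equals $1$ on the concentric ball of half the radius.

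2. Assume \eqref{H2}, and fix a rational $A\in\M$ and $\epsilon>0$. The functional $v\mapsto\int_0^T\oP_t(v(t))\,dt$ is convex and lower semicontinuous on $L^2(Q)^N$. It is finite at the function $Ax$, so it has an $\epsilon$-subgradient $g\in L^2(Q)^N$ there. By \eqref{H2}, for $v\in C^1_c(Q)^N$,
$$\int_Qg\cdot v\le q(\nabla v),\qquad\text{where }\ q(F):=\epsilon+\int_Q\big(\psi(A+F)-\psi(A)\big).$$
The function $q$ is finite and convex on $L^\infty(Q;\M)$. By the Hahn--Banach theorem, $\nabla v\mapsto\int_Q g\cdot v$ extends to a linear functional $\Lambda\le q$ on that space. If $|F|\le1_E$ and $\lambda>1$, then
$$|\Lambda(F)|\le\lambda^{-1}\Big(\epsilon+\int_E(|A|+\lambda)^p\Big).$$
Thus $\Lambda$ is bounded, and $\Lambda(F)\to0$ uniformly as $|E|\to0$. Hence $\Lambda$ is represented by some $\zeta\in L^1(Q;\M)$, and $\divo\zeta=-g$.

The inequality $\Lambda(F-A)\le q(F-A)$ reads $\int_Q(\zeta\cdot F-\psi(F))\le\epsilon+\int_Q(\zeta\cdot A-\psi(A))$. Let $F$ maximize the left integrand pointwise subject to $|F|\le k$, and let $k\to\infty$. Monotone convergence gives
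$$\int_Q\big(\psi(A)+\psi^*(\zeta)-A\cdot\zeta\big)\le\epsilon .$$
So $\zeta$ is admissible. Along $\epsilon=2^{-j}$ the nonnegative integrands tend to $0$ a.e. Outside $Y$, the function $B\mapsto\psi(A)+\psi^*(B)-A\cdot B$ is continuous and coercive, and its only zero is $|A|^{p-2}A$. Hence $|A|^{p-2}A\in\mathcal K$ a.e. outside $Y$. These matrices are dense in $\M$.
\end{proof}

\section{The flow with a measurable critical exponent}

\subsection{Solutions}

\begin{definition}\label{d:sol}
A pair $u\in C_w([0,T];L^2)$, $Z\in L^1(Q;\M)$ is a \emph{relaxed solution} of \eqref{main} if, for every $t\in[0,T]$,
\be\label{eq}(u(t),v)+\int_0^t(Z,\nabla v)\,ds=(u_0,v)+\int_0^t(f(u),v)\,ds\quad\text{for all }v\in X,\ee
\be\label{en}\tfrac12\|u(t)\|^2+\int_0^t\oP_s(u)\,ds+\int_{Q_t}\psi^*(Z)\le\tfrac12\|u_0\|^2+\int_0^t(f(u),u)\,ds.\ee
By \eqref{tv}, $Du$ is then a finite measure. The pair is a \emph{solution} if it also obeys the \emph{flux law}
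\be\label{law}Z\in\partial\psi(\nabla u)\quad\text{a.e. in }Q.\ee
\end{definition}

If $|S\setminus Y|=0$, Proposition \ref{p:lower} shows that for every solution $D^su$ is concentrated on $S$, and
\be\label{en2}\tfrac12\|u(t)\|^2+\int_0^t\E_s(u)\,ds\le\tfrac12\|u_0\|^2+\int_0^t(f(u),u)\,ds,\ee
where $\E_t(v):=\int_\Omega|\nabla v|^{p(t,x)}dx+|D^sv|(\Omega)$.

Equation \eqref{eq} extends to Lipschitz $v$. So it can be tested with any absolutely continuous curve $w$ in a finite-dimensional space of Lipschitz functions. Subtracting the result from \eqref{en}, we see that every relaxed solution satisfies
\begin{multline}\label{vi}
\tfrac12\|u(t)-w(t)\|^2+\int_0^t\big[(w',u-w)+\oP_s(u)\big]ds+\int_{Q_t}\big[\psi^*(Z)-Z\cdot\nabla w\big]\\
\le\tfrac12\|u_0-w(0)\|^2+\int_0^t(f(u),u-w)\,ds.
\end{multline}
The integral over $Q_t$ is at least $-\int_0^t\Psi_s(w)\,ds$.

\begin{observation}\label{o:pv}
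Let $p\le p_+$ be $Y$-semicontinuous. A weak solution in \cite[Definition 3.1]{PV} has $u\in C_w([0,T];L^2)$, $Z\in L^{p_+'}(Q;\M)$ and $|Z|\le1$ on $Y$. The measure $Du$ is finite, $D^su$ is concentrated on $Y$, and $|\nabla u|^p\in L^1(Q)$. The pair satisfies \eqref{eq} and
\begin{multline}\label{pv}
\tfrac12\|u(T)-w(T)\|^2+\int_0^T(w',u-w)\,dt+|Du|(Y)+\int_{U\setminus Y}|\nabla u|^p\le\tfrac12\|u_0-w(0)\|^2\\
+\int_UZ\cdot\nabla w+\int_{Q\setminus U}|\nabla w|^{p-2}\nabla w\cdot(\nabla w-\nabla u)+\int_0^T(f(u),u-w)\,dt
\end{multline}
for all open $U$ with $Y\subset U\subset Q$ and all $w\in L^{p_+}(0,T;W^{1,p_+})\cap W^{1,1}(0,T;L^2)$.

Our solutions have all these properties. Indeed, $S\subset Y$, and \eqref{law}, \eqref{en2} give the bounds on $\nabla u$ and $Z$. Inequality \eqref{vi} then extends to the stated class of $w$ by density. Together with \eqref{lower} and \eqref{law}, it yields \eqref{pv} for $U=Q$. The general case follows from monotonicity, because on $Q\setminus U$
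$$Z\cdot\nabla w-|\nabla u|^p=Z\cdot(\nabla w-\nabla u)\le|\nabla w|^{p-2}\nabla w\cdot(\nabla w-\nabla u).$$
In the other direction, \cite{PV} derives \eqref{law} from \eqref{pv} only for sufficiently regular pairs.
\end{observation}

\begin{remark}\label{r:class}
The class written down in \cite{PV} has two more requirements, which we omit because they cannot always be met. One is that $\partial_tu$ be $p_+'$-integrable in time. Equation \eqref{eq} gives the exponent $\min(2,p_+')$, and forcing terms $f=f(t)$ show that this is the best possible.

The other is $u\in L^{p(\cdot)}(Q\setminus Y)$. Let $\Omega$ be the unit ball of $\R^3$, $N=1$, $f=0$, $u_0=|x|^{-5/4}$ and $r_j=4^{-j}$. Let $p=3$ on the shells $A_j=[r_j<|x|<2r_j]$, and $p=1$ elsewhere. Equation \eqref{eq} and the bound $|Z|\le1$ on $Y$ give $\int_{A_j}u(t)\ge cr_j^{7/4}-Ctr_j^2$. Hence $\int_{A_j}|u(t)|^3\to\infty$ for every $t$.
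\end{remark}

\begin{theorem}\label{mthm}
Let $p:Q\to[1,\infty)$ satisfy \eqref{H1}.\\
i) If \eqref{H2} holds, in particular if $|S\setminus Y|=0$, then \eqref{main} has a solution for all data.\\
ii) Without \eqref{H2}, for all data there is a relaxed solution which satisfies the flux law a.e. outside the set $(S\setminus Y)\cap[|\nabla u|>1]$.
\end{theorem}

\begin{remark}
By Observation \ref{o:pv} and Remark \ref{r:class}, part i) contains \cite[Theorem 3.3]{PV}. It drops the concavity of $v\mapsto v\cdot f(t,x,v)$, weakens both assumptions on $p$, and adds \eqref{law} to the conclusion.

For measurable exponents bounded away from $1$ and $\infty$, the scalar equation was solved by Alkhutov and Zhikov \cite{AZ10}; see also \cite{ZP}. The other results on the critical case closest to ours concern time-independent energies. They include the total variation flow \cite{ABCM}, variable growth \cite{GLM,HHLT}, and general integrands of linear growth \cite{Me,To}.
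\end{remark}

\subsection{Digression: an approximate implicit scheme}

We do not regularize the energy. Instead, we solve each step of the implicit Euler scheme approximately in $X$. This uses a standard consequence of Ekeland's principle \cite{Ek}.

\begin{lemma}\label{l:ek}
Let $J$ be convex, continuous and bounded below on a Banach space $X$, and let $\epsilon>0$. Then there are $v\in X$ and $\xi\in\partial J(v)$ with $\|\xi\|_{X^*}(1+\|v\|_X)\le\epsilon$.
\end{lemma}

\begin{proof}
Choose $v_0$ with $J(v_0)\le\inf J+\epsilon/2$, and then $\delta>0$ with $\delta(1+\|v_0\|_X)\le\epsilon/2$. Ekeland's principle gives a point $v$ that minimizes $J+\delta\|\cdot-v\|_X$ and satisfies $J(v)+\delta\|v-v_0\|_X\le J(v_0)$. The first property provides $\xi\in\partial J(v)$ with $\|\xi\|_{X^*}\le\delta$. The second gives $\delta\|v-v_0\|_X\le\epsilon/2$.
\end{proof}

Assume \eqref{H1}. Let $\tau=T/k$, $t_j=j\tau$, $I_j=(t_{j-1},t_j]$ and $u^0=u_0$. Given $u^{j-1}$, put $f_\tau=f(u^{j-1})$ on $I_j\times\Omega$. Define $u^j\in X$ and $\xi^j\in X^*$ by applying Lemma \ref{l:ek}, with $\epsilon=\tau^2$, to
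$$J(v)=\tfrac12\|v-u^{j-1}\|^2+\int_{I_j\times\Omega}\big(\psi(\nabla v)-f_\tau\cdot v\big).$$
Set $u_\tau=u^j$ on $I_j$, and $u_\tau(0)=u_0$.

The integral of $\psi(\nabla v)$ outside $Y$ is G\^ateaux differentiable, by \eqref{H1}. The integral over $Y$ is an $L^1$ norm composed with a bounded linear map. So the sum and chain rules for continuous convex functions provide $Z_\tau\in L^1(Q;\M)$ such that $Z_\tau\in\partial\psi(\nabla u_\tau)$ a.e. and
\be\label{scheme}(u^j-u^{j-1},v)+\int_{I_j}(Z_\tau,\nabla v)\,dt=\int_{I_j}(f_\tau,v)\,dt+\langle\xi^j,v\rangle,\qquad v\in X.\ee
Every test function used below satisfies $\|v\|_X\le C(1+\|u^j\|_X)$. Hence the terms $\langle\xi^j,v\rangle$ always add up to $O(\tau)$.

\subsection{Proof of Theorem \ref{mthm}}

The main difficulty is the flux law, since $u$ is not an allowed test function and $\nabla u_\tau$ may concentrate. We compare $u_\tau$ with an affine function on a small cylinder. This combines the blow-up method of Fonseca and M\"uller \cite{FM} with radial truncation around affine maps, used for elliptic systems by Dolzmann, Hungerb\"uhler and M\"uller \cite{DHM}.

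\begin{proof}[Proof of Theorem \ref{mthm}]
1. Taking $v=u^j$ in \eqref{scheme}, we get
\be\label{den}\tfrac12\big(\|u^j\|^2-\|u^{j-1}\|^2+\|u^j-u^{j-1}\|^2\big)+\int_{I_j\times\Omega}|\nabla u_\tau|^p\le\int_{I_j}(f_\tau,u_\tau)\,dt+\tau^2.\ee
For small $\tau$, \eqref{fid} and the discrete Gr\"onwall lemma give
\be\label{apr}\sup_t\|u_\tau(t)\|^2+\sum_j\|u^j-u^{j-1}\|^2+\int_Q|\nabla u_\tau|^p\le C.\ee
Since $\psi^*(Z_\tau)\le|\nabla u_\tau|^p$, Young's inequality gives $\lambda\int_E|Z_\tau|\le C+\int_E\lambda^p$ for all $E\subset Q$ and $\lambda>1$. By \eqref{H1}, the fields $Z_\tau$ are equi-integrable. So, along a sequence $\tau\to0$,
$$Z_\tau\rightharpoonup Z\ \text{in }L^1(Q;\M),\qquad f_\tau\rightharpoonup g\ \text{in }L^2(Q)^N,\qquad|\nabla u_\tau|^p\,dx\,dt\overset{*}{\rightharpoonup}\mu,$$
where $\mu$ is a finite measure on $Q$. Summing \eqref{scheme}, we see that $u_\tau(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The limit lies in $C_w([0,T];L^2)$ and satisfies \eqref{eq} with $g$ in place of $f(u)$.

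The embedding $L^2\subset X^*$ is compact, so $u_\tau\to u$ in $L^1(0,T;X^*)$. By \eqref{apr} and Ehrling's inequality $\|v\|_{L^1}\le\delta\|v\|_{W^{1,1}}+C_\delta\|v\|_{X^*}$, the sequence $u_\tau$ is Cauchy in $L^1(Q)^N$. We may thus assume that $u_\tau\to u$ in $L^1(Q)^N$ and a.e.

2. We show that the convergence holds in $L^2(Q)^N$. Let $h(0)=h'(0)=0$ and $h''(s)=\min\{(s-1)_+,1\}$, and put $H_M(y)=M^2h(|y|/M)$. Then $0\le H_M''\le I$, and
$$c|y|^21_{[|y|>2M]}\le H_M(y)\le|y|^21_{[|y|>M]},\qquad|H_M'(y)|\le|y|1_{[|y|>M]}.$$
Take $v=H_M'(u^j)$ in \eqref{scheme}. The flux term is nonnegative, because $Z_\tau$ is a positive multiple of $\nabla u_\tau$ wherever $\nabla u_\tau\ne0$. On $I_j\times\Omega$ we also have
$$|f_\tau||H_M'(u^j)|\le C(\tilde f^2+|u^j|^2)1_{[|u^j|>M]}+C|u^{j-1}|^21_{[|u^{j-1}|>M]}.$$
Let $F^\tau_M(t)=\int_{[|u_\tau(t)|>M]}|u_\tau(t)|^2dx$. Convexity of $H_M$ and \eqref{apr} yield
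$$F^\tau_{2M}(t)\le\omega(M)+C\tau+C\int_0^tF_M^\tau\,ds.$$
Here $\omega(M)$ collects the contributions of $u_0$ and $\tilde f$. It is independent of $\tau$ and tends to $0$ as $M\to\infty$. By Fatou's lemma, the bounded function $F=\lim_{M\to\infty}\limsup_{\tau\to0}F^\tau_M$ satisfies $F(t)\le C\int_0^tF$. Hence $F=0$, and $|u_\tau|^2$ is equi-integrable on $Q$. So $u_\tau\to u$ in $L^2(Q)^N$.

By \eqref{apr}, the delayed functions $u_\tau(\cdot-\tau)$ have the same limit. Therefore $f_\tau\to f(u)=g$ in $L^2(Q)^N$, which proves \eqref{eq}. Now sum \eqref{den} and write $|\nabla u_\tau|^p=\psi(\nabla u_\tau)+\psi^*(Z_\tau)$. Weak lower semicontinuity and Fatou's lemma give \eqref{en}. Thus $(u,Z)$ is a relaxed solution.

3. Fix an admissible field $\zeta$. In Steps 3--5 we prove that
\be\label{key}Z\cdot\nabla u-\psi^*(Z)\ge\zeta\cdot\nabla u-\psi^*(\zeta)\quad\text{a.e. in }Q.\ee
For $z_0=(t_0,x_0)$, let $Q(r)=(t_0-r^2,t_0+r^2)\times B_r(x_0)$ and $G=\nabla u(z_0)$. These cylinders are the balls of a metric for which Lebesgue measure is doubling. So almost every $z_0$ satisfies
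$$|Du-G\,dx\,dt|(Q(r))=o(|Q(r)|),\qquad\mu(Q(r))=O(|Q(r)|)\qquad(r\to0),$$
and is a Lebesgue point, along $Q(r)$, of $Z$, $g$, $\zeta$, $\divo\zeta$, $\psi^*(\zeta)$ and of $\psi(B)$ for every rational $B\in\M$. Fix such a point and put
$$m(t)=\int_\Omega\rho_r(x-x_0)u(t,x)\,dx,\qquad\ell(x)=m(t_0)+G(x-x_0),\qquad w=\frac{u-\ell}r.$$
Use \eqref{eq} with the components of $v$ given by $\rho_r(\cdot-x_0)$, and note that $\int\nabla\rho_r=0$. For $|t-t_0|<r^2$ we get
$$|m(t)-m(t_0)|\le Cr\av\big(|Z-Z(z_0)|+r|g|\big)=o(r).$$
The function $u(t,x)-m(t)-G(x-x_0)$ has zero mean with respect to $\rho_r(x-x_0)\,dx$. Poincar\'e's inequality in $BV(B_r(x_0))$, integrated in time, therefore gives
\be\label{blow}\av|w|\to0\quad\text{as }r\to0.\ee

4. For $L>1$ consider the smooth convex function
$$H(y)=\frac1L\int_1^{e^L}\big(\sqrt{b^2+|y|^2}-b\big)\,db,\qquad y\in\R^N.$$
Both $H'$ and $H''$ are bounded. We have $H'(y)=\theta(|y|)y$, where
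$$\theta(s)=\frac1L\int_1^{e^L}\frac{db}{\sqrt{b^2+s^2}},\qquad0<\theta\le\theta(0)=1,\qquad|s\theta'(s)|\le\frac1L\int_0^\infty\frac{s^2\,db}{(b^2+s^2)^{3/2}}=\frac1L.$$
So the operator norm of $H''(y)-\theta(|y|)I$ is at most $1/L$.

Choose $0\le\eta\in C_c^\infty(Q(r))$ with $\int\eta=1$ and $\eta+r|\nabla\eta|+r^2|\partial_t\eta|\le C/|Q(r)|$. Put $w^j=(u^j-\ell)/r$ and $w_\tau=(u_\tau-\ell)/r$, and take $v=r\eta(t_{j-1},\cdot)H'(w^j)$ in \eqref{scheme}. By convexity and summation by parts,
$$\sum_j\big(u^j-u^{j-1},r\eta(t_{j-1})H'(w^j)\big)\ge r^2\sum_j\int_\Omega\eta(t_{j-1})\big(H(w^j)-H(w^{j-1})\big)=-r^2\int_Q\partial_t\eta\,H(w_\tau).$$
In the other terms we may replace $\eta(t_{j-1})$ by $\eta(t)$. For fixed $r$ and $L$ this costs $O(\tau)$, since $Z_\tau$, $|Z_\tau||\nabla u_\tau|$ and $f_\tau$ are bounded in $L^1$. Now subtract the identity $r\int_Q\zeta\cdot\nabla(\eta H'(w_\tau))=-r\int_Q\eta\divo\zeta\cdot H'(w_\tau)$. We arrive at
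\begin{multline}\label{loc}
\int_Q\eta\,(Z_\tau-\zeta)\cdot H''(w_\tau)(\nabla u_\tau-G)\le\int_Q\Big[r^2\partial_t\eta\,H(w_\tau)\\
-r(Z_\tau-\zeta)\cdot\big(H'(w_\tau)\otimes\nabla\eta\big)+r\eta\,(f_\tau+\divo\zeta)\cdot H'(w_\tau)\Big]+O(\tau).
\end{multline}

Let $B$ be a rational matrix. Since $Z_\tau\in\partial\psi(\nabla u_\tau)$, Young's inequality gives
\begin{gather*}
(Z_\tau-\zeta)\cdot\nabla u_\tau\ge\psi^*(Z_\tau)-\psi^*(\zeta)\ge Z_\tau\cdot B-\psi(B)-\psi^*(\zeta),\\
|Z_\tau-\zeta||\nabla u_\tau|\le2|\nabla u_\tau|^p+\psi^*(\zeta).
\end{gather*}
Consequently,
$$(Z_\tau-\zeta)\cdot H''(w_\tau)\nabla u_\tau\ge\theta(|w_\tau|)\big(Z_\tau\cdot B-\psi(B)-\psi^*(\zeta)\big)-\frac1L\big(2|\nabla u_\tau|^p+\psi^*(\zeta)\big).$$
Insert this in \eqref{loc}. The field $Z_\tau$ now appears only linearly, multiplied by uniformly bounded factors that converge a.e. So we may let $\tau\to0$:
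\begin{multline}\label{loc2}
\int_Q\eta\Big[\theta(|w|)\big(Z\cdot B-\psi(B)-\psi^*(\zeta)\big)-(Z-\zeta)\cdot H''(w)G\Big]\le\frac2L\int_Q\eta\,d\mu+\frac1L\int_Q\eta\,\psi^*(\zeta)\\
+C_L\av\Big(|w|+|Z-\zeta|\min(1,|w|)+r|g+\divo\zeta|\Big).
\end{multline}

5. Let $r\to0$. If $z_0$ is a Lebesgue point of a function $a$, then the mean of $|a|\min(1,|w|)$ over $Q(r)$ tends to $0$, by \eqref{blow}. Hence the second line of \eqref{loc2} tends to $0$. Moreover, $|\theta(|w|)-1|+|H''(w)-I|\le C_L\min(1,|w|)$. Therefore, at $z_0$,
$$Z\cdot B-\psi(B)-\psi^*(\zeta)-(Z-\zeta)\cdot G\le C(z_0)/L,$$
with $C(z_0)$ independent of $L$. Let $L\to\infty$ and take the supremum over $B$. This proves \eqref{key}.

6. Apply \eqref{key} to the countable family of Proposition \ref{p:fields}. For a.a. $z\in Q$,
$$Z\cdot\nabla u-\psi^*(Z)\ge\sup_{B\in\mathcal K(z)}\big(B\cdot\nabla u-\psi^*(B)\big).$$
If $\mathcal K(z)$ meets $\partial\psi(\nabla u(z))$, the supremum equals $\psi(\nabla u)$, and so the flux law holds at $z$. By Proposition \ref{p:fields} this happens if $z\in Y$, if $|\nabla u(z)|\le1$, or if $z\notin S$. Under \eqref{H2} it happens almost everywhere.
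\end{proof}

\subsection{Uniqueness}

In this subsection we assume that, for some $c_f\ge0$,
$$(f(t,x,v_1)-f(t,x,v_2))\cdot(v_1-v_2)\le c_f|v_1-v_2|^2 .$$

\begin{theorem}\label{t:uniq}
Suppose that one of the following holds.\\
a) The exponent satisfies \eqref{H1} and is nonincreasing in $t$.\\
b) The exponent is bounded, and there is a constant $c$ such that, for a.a. $t$,
\begin{gather}
|p(t,x)-p(t,y)|\le\frac c{\log(e+1/|x-y|)}\quad\text{for all }x\ne y\text{ in }\Omega,\label{log}\\
\lim_{x\to y}\,(p(t,x)-1)\log|x-y|=0\quad\text{for all }y\in Y_t.\label{slog}
\end{gather}
Then any two solutions $(u_i,Z_i)$ with the same $f$ satisfy
\be\label{contr}\|u_1(t)-u_2(t)\|\le e^{c_ft}\|u_1(0)-u_2(0)\|.\ee
In case a), this holds for relaxed solutions too. In case b), a solution exists for all data, $u\in C([0,T];L^2)$, and \eqref{en2} is an equality.
\end{theorem}

\begin{remark}
Condition \eqref{slog} is the strong log-H\"older condition of Harjulehto, H\"ast\"o and Latvala \cite{HHL}. For exponents bounded away from $1$, uniqueness under log-H\"older continuity is proved in \cite{AZ14,DNR}. Continuity in time was removed in \cite{BGS} by smoothing in space only, as we do in b). The proof of a) follows the uniqueness argument for variational solutions \cite{BDM,LT}.
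\end{remark}

\begin{proof}[Proof of Theorem \ref{t:uniq}]
Put $d=u_1-u_2$. By Gr\"onwall's lemma, \eqref{contr} follows from
\be\label{diff}\|d(t)\|^2\le\|d(0)\|^2+2\int_0^t(f(u_1)-f(u_2),d)\,ds.\ee

1. Assume a), and let $m=(u_1+u_2)/2$. There are simple functions $m_k:(0,T)\to X$ such that $m_k\to m$ in $L^2(Q)^N$ and $\Psi_t(m_k)\le\oP_t(m)+1/k$. To get them, pick at each $t$ the first member of a dense sequence in $X$ that satisfies this bound and lies within $1/k$ of $m(t)$ in $L^2$. Replace it by $0$ on the small set of times where its index is very large.

For $w_0\in X$ and $h>0$, put
$$w(s)=e^{-s/h}w_0+\frac1h\int_0^se^{(s'-s)/h}m_k(s')\,ds',\qquad\text{so that }hw'=m_k-w.$$
The quantity $(|A|^p-1)/p=\int_1^{|A|}b^{p-1}db$ is nondecreasing in $p$. Hence $\widehat\Psi_t:=\Psi_t+\int_\Omega(1-1/p)\,dx$ is nonnegative and nonincreasing in $t$. Jensen's inequality and Fubini's theorem, applied to $\widehat\Psi$, give
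$$\int_0^t\Psi_s(w)\,ds\le\int_0^t\oP_s(m)\,ds+\beta,\qquad\beta:=\frac Tk+\int_0^Te^{-s/h}\widehat\Psi_s(w_0)\,ds.$$
Add the inequalities \eqref{vi} for $u_1$ and $u_2$, and use the convexity of $\oP_s$:
\begin{multline*}
\tfrac14\|d(t)\|^2+2\int_0^t(w',m-w)\,ds\\
\le\tfrac14\|d(0)\|^2+\|m(0)-w_0\|^2+2\beta+\sum_{i=1}^2\int_0^t(f(u_i),u_i-w)\,ds.
\end{multline*}
As $k\to\infty$, $w$ tends to the solution $w_h$ of $hw_h'=m-w_h$, $w_h(0)=w_0$. So the integral on the left has a nonnegative limit. As $h\to0$, we have $w_h\to m$ in $L^2(Q)^N$ and $\beta\to0$. Finally let $w_0\to m(0)$. This gives \eqref{diff}.

2. Assume b). Then $S_t\subset Y_t$ for a.a. $t$, so solutions exist and satisfy \eqref{en2}. We construct a symmetric smoothing operator. For small $\epsilon$ and $x,y,z\in\Omega$, put
$$\phi_z(x)=\frac{\rho_\epsilon(x-z)}{(\rho_\epsilon*1_\Omega)(x)},\qquad k(x,y)=\int_\Omega\frac{\phi_z(x)\phi_z(y)}{\int_\Omega\phi_z}\,dz,\qquad\Rs v(x)=\int_\Omega k(x,y)v(y)\,dy.$$
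The denominators are bounded below because $\Omega$ is Lipschitz. The kernel $k$ is nonnegative and symmetric, and vanishes for $|x-y|>2\epsilon$. Also $\int_\Omega k(x,y)\,dy=1$ and $|\nabla_xk|\le C\epsilon^{-n-1}$. So $\Rs$ maps $L^2$ into $X$, is a contraction in $L^2$, and converges strongly to the identity. On $\Omega_\epsilon=\{x\in\Omega:\mathrm{dist}(x,\partial\Omega)>3\epsilon\}$ it is the convolution with $\sigma_\epsilon=\rho_\epsilon*\rho_\epsilon$.

Fix a typical $t$, let $v=u_i(t)$, and put $e_v=|\nabla v|^p\,dx+|D^sv|$. For $x\in\Omega$, let $O=\Omega\cap B_{C\epsilon}(x)$ and $q=\inf_Op(t,\cdot)$. Poincar\'e's inequality gives $|\nabla\Rs v(x)|\le C\epsilon^{-n}|Dv|(O)$. We also have $|\nabla\Rs v|\le C\epsilon^{-1-n/2}\|v\|$, so $|\nabla\Rs v(x)|^{p(t,x)-q}\le C$ by \eqref{log}. If $q>1$, then $|D^sv|(O)=0$ and Jensen's inequality applies. So, whether $q>1$ or $q=1$,
$$|\nabla\Rs v(x)|^{p(t,x)}\le C\big(1+\epsilon^{-n}e_v(O)\big),$$
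with $C$ independent of $t$. Integration in $x$ yields
\be\label{dom}\int_\Omega|\nabla\Rs v|^p\le C(1+\E_t(v)),\qquad\lim_{\epsilon\to0}\int_{\Omega\setminus\Omega_\epsilon}|\nabla\Rs v|^p=0.\ee

3. Let $Z=Z_j(t)$ with $j\in\{1,2\}$, and extend $Z$ and $Dv$ by zero. We claim that
\be\label{pair}\limsup_{\epsilon\to0}\,(Z,\nabla\Rs v)\le(Z,\nabla v)+|D^sv|(\Omega).\ee
The contribution of $\Omega\setminus\Omega_\epsilon$ tends to zero, by \eqref{dom} and Young's inequality. On $\Omega_\epsilon$ we have $\nabla\Rs v=\sigma_\epsilon*\nabla v+\sigma_\epsilon*D^sv$. For a bounded log-H\"older exponent $p\ge1$, mollifications converge in $L^{p(\cdot)}(\Omega)$ \cite[Proposition 4.1.7 and Theorem 4.6.4]{DHHR}. So the first summand contributes $(Z,\nabla v)$ in the limit.

The second summand contributes at most $\int_{Y_t}\sigma_\epsilon*|Z|\,d|D^sv|$. For $y\in Y_t$, let $\alpha\in[0,1)$ be the supremum of $1-1/p(t,\cdot)$ over $\Omega\cap B_{2\epsilon}(y)$. On that set $|Z|\le(1+|\nabla u_j|^p)^\alpha$, by \eqref{law}. Jensen's inequality gives
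$$(\sigma_\epsilon*|Z|)(y)\le\big(1+C\epsilon^{-n}\E_t(u_j)\big)^\alpha.$$
The right side is bounded uniformly in $y$ and $\epsilon$ by \eqref{log}, and it tends to $1$ by \eqref{slog}. This proves \eqref{pair}.

4. By \eqref{eq}, the functions $t\mapsto\int_\Omega\phi_zu_i\,dx$ are absolutely continuous. The product rule and Fubini's theorem give
$$(u_1,\Rs u_2)\Big|_0^t=\int_0^t\big[(f(u_1),\Rs u_2)+(f(u_2),\Rs u_1)-(Z_1,\nabla\Rs u_2)-(Z_2,\nabla\Rs u_1)\big]ds.$$
By \eqref{dom} and Young's inequality, the flux terms have an integrable majorant. So \eqref{pair} and Fatou's lemma yield
\begin{multline}\label{cross}
(u_1,u_2)\Big|_0^t\ge\int_0^t\big[(f(u_1),u_2)+(f(u_2),u_1)-(Z_1,\nabla u_2)-(Z_2,\nabla u_1)\\
-|D^su_1|(\Omega)-|D^su_2|(\Omega)\big]ds.
\end{multline}
Subtract \eqref{cross} from the sum of the inequalities \eqref{en2} for $u_1$ and $u_2$. The singular parts cancel, and $(Z_1-Z_2)\cdot\nabla d\ge0$. This gives \eqref{diff}.

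When the two solutions coincide, \eqref{cross} is the reverse of \eqref{en2}. So \eqref{en2} is an equality, and $\|u(t)\|$ is continuous. With weak continuity this gives $u\in C([0,T];L^2)$.
\end{proof}

\subsection{Sharpness of the hypotheses}

One might hope for existence for every measurable exponent, and for uniqueness at least for log-H\"older ones. Both statements are false.

\begin{theorem}\label{t:sharp}
i) Let $p=p(t)$ be nonincreasing. Then \eqref{main} has a solution for all data if and only if \eqref{H1} holds.

ii) For every $\Omega$ and $N$ there are an exponent $p=p(x)$ with values in $\{1,2\}$, a Lipschitz $u_0$ and a smooth $f=f(x)$ for which \eqref{main} has no solution.

iii) Let $n=1$, and let $p=p(x)$ take values in $\{1\}\cup[p_0,p_+]$ with $p_0>1$. Then solvability for all data, \eqref{H2} and the condition $|S\setminus Y|=0$ are equivalent.

iv) Let $n=N=1$, $\Omega=(-2,2)$, $T=1$ and $c>0$. There is a continuous exponent that is nondecreasing in $t$ and satisfies \eqref{log}, for which \eqref{main} has two solutions with different $u$ and the same data $u_0\in BV(\Omega)$, $f=f(t,x)\in L^2(Q)$.
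\end{theorem}

\begin{proof}
1. In i) we have $S=Y$, so \eqref{H1} is sufficient. Suppose that $\int_0^T\lambda^{p(t)}dt=\infty$ for some $\lambda>1$. By monotonicity, the integral diverges at $t=0$. Take $0\le\phi\in C_c^\infty(\Omega)$ with $\int\phi=1$, and set $M(v)=-\int_\Omega v\otimes\nabla\phi$. For $v\in X$, Jensen's inequality gives $|M(v)|^{p(t)}\le p(t)\|\phi\|_\infty\Psi_t(v)$. This bound passes to $\oP_t$. Since $p\le2^p$, any relaxed solution satisfies
$$\int_0^T\big(|M(u(t))|/2\big)^{p(t)}dt<\infty.$$
Take $u_0=Ax$ with $|A|=3\lambda$. Then $M(u_0)=A$, so $|M(u(t))|\ge2\lambda$ for small $t$ by weak continuity. This is a contradiction.

2. We treat ii) and iii) together. Let $R(x)=|x-x_0|$, where $x_0\in\Omega$ if $n\ge2$, and $x_0$ is the left endpoint of $\Omega$ if $n=1$. Suppose that $p=P(R)$ is bounded, and that there are open intervals $J\Subset J'\Subset R(\Omega)\setminus\{0\}$ and a set $K\subset J$ with the following properties:
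\begin{itemize}
\item $\{x\in\Omega:R(x)\in J'\}\Subset\Omega$;
\item $|K|>0$, and $P>1$ on $K$;
\item every neighbourhood of every point of $K$ meets $[P=1]$ in positive measure.
\end{itemize}
For ii), take a compact nowhere dense $K$ of positive measure and $P=1+1_K$. In iii), $S_t$ consists of the points all of whose neighbourhoods meet $Y_t$ in positive measure. So such a $K$ exists whenever $|S\setminus Y|>0$. In view of Proposition \ref{p:lower} and Theorem \ref{mthm}, it remains to find data with no solution.

Choose $\sigma\in C_c^\infty(J')$ with $0\le\sigma\le1$ and $\sigma=1$ on $J$. Let $\gamma=\sigma^{1/(P-1)}$ where $P>1$, and $\gamma=0$ elsewhere. Split $J$ into $j$ equal intervals. In each interval $I$, spread the mass $|I\cap K|$ uniformly over $I\cap[P=1]$, and call the resulting density $h_j$. With a unit vector $\mathbf e\in\R^N$, put
$$u_0=\mathbf e\int_0^R(\gamma+1_K),\qquad w_j=\mathbf e\int_0^R(\gamma+h_j),\qquad\zeta=\sigma(R)\,\mathbf e\otimes\nabla R,\qquad f=-\divo\zeta.$$
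The functions $w_j$ are Lipschitz and converge uniformly to $u_0$. Also $\zeta\in\partial\psi(\nabla w_j)$ a.e. By Young's inequality,
$$\oP(v)-(f,v)\ge-\int_\Omega\psi^*(\zeta)=\Psi(w_j)-(f,w_j)\quad\text{for all }v\in L^2.$$

Let $(u,Z)$ be a solution. Inequality \eqref{vi} with $w\equiv w_j$ gives $\|u(t)-w_j\|\le\|u_0-w_j\|$. Hence $u(t)\equiv u_0$, and \eqref{eq} yields
$$\int_Q(Z-\zeta)\cdot(\nabla u_0-\nabla w_1)=0.$$
By \eqref{law} and monotonicity the integrand is nonnegative. On $[R\in K]$ it equals $2^{p-1}-1>0$. This is a contradiction.

3. For iv), let $p(t,x)=P(x-t)$, where
$$P(y)=1\ \ (y\ge0),\qquad P(y)=1+\frac c{\log(e+1/|y|)}\ \ (y<0).$$
The function $s\log(e+1/s)$ increases, so $1/\log(e+1/s)$ is subadditive, and \eqref{log} holds. Fix $a\in(0,1)$ with $\log(1+a)<c/2$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le\chi(0)=1$. Define
$$\sigma=\begin{cases}(1+a)\chi,&y<0,\\(1-a)\chi,&y>0,\end{cases}\qquad
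V(y)=\begin{cases}-a-\int_y^0\sigma^{1/(P-1)},&y<0,\\a,&y>0.\end{cases}$$
For $y<0$ we have $0\le V'\le(e+1/|y|)^{\log(1+a)/c}$, so $V'\in L^2$. The sum $W=V+\sigma$ is continuous at $0$, with $W(0)=1$. Hence $W'\in L^2(\R)$. Put
$$u=V(x-t),\qquad Z=\sigma(x-t),\qquad f=-W'(x-t),\qquad u_0=V.$$
Then \eqref{eq} and \eqref{law} hold. An integration by parts gives
$$(f,u)=\tfrac12\big(V(-1)^2-a^2\big)+\int_{-1}^0|V'|^P\,dy+2a=\frac d{dt}\,\tfrac12\|u\|^2+\E_t(u).$$
Approximate $V$ by Lipschitz functions with derivatives $\min(V',k)+2ak1_{(0,1/k)}$. This shows that $\oP_t(u)\le\int_\Omega\psi(\nabla u)+2a$. So \eqref{en} holds, and $(u,Z)$ is a solution.

4. Since $p$ is continuous, the scheme \eqref{scheme} also produces a solution with these data. Suppose that its first component is the same $u$. Take a nondecreasing $h\in C^1(\R)$ with $h=0$ on $(-\infty,0]$ and $h=1$ on $[a,\infty)$. Let $H(s)=\int_0^sh$, so that $H(a)<a$. Test \eqref{scheme} with $h(u^j)$ and use $|A|^p\ge|A|-1$:
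$$\int_\Omega\big(H(u_\tau(1))-H(u_0)\big)+\int_Q|\partial_xh(u_\tau)|\le\int_Q\big(h'(u_\tau)+fh(u_\tau)\big)+O(\tau).$$
We have $h(u)=1_{[x>t]}$, $h'(u)=0$ and $H(u)=H(a)1_{[x>t]}$. By lower semicontinuity, the limit $\tau\to0$ gives
$$-H(a)+1\le-\int_0^\infty W'\,dy=1-a.$$
This contradicts $H(a)<a$.
\end{proof}

\begin{observation}
Existence also fails if the weaker notion of \cite{PV} is used verbatim. Take the example of Step 2 with $n=N=1$, $x_0=0$ and $p=1+1_K$, so that $Y$ is open. Inequality \eqref{pv} with $U=Y$ and $w=w_j$ gives $\|u(T)-w_j\|\le\|u_0-w_j\|$. So $u(T)=u_0$, and \eqref{eq} gives $\int_0^TZ\,dt=T\zeta$.

Since $|Z|\le1$ on $Y$, it follows that $Z=1$, and hence $u=u_0$, on $(0,T)\times(J\setminus K)$. The set $J\setminus K$ is open and dense in $J$, and $u(t)\in BV(\Omega)$. So $u(t)=u_0$ on $J$, and $\nabla u=2$ on $K$. But \eqref{pv} with $U=Q$ and $w=0$ gives $\int_0^T\!\int_K|\nabla u|^2\le\int_0^T\!\int_K\nabla u$, which is false.
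\end{observation}

\begin{remark}
Every exponent is equimeasurable with a nonincreasing function of $t$. So by i), \eqref{H1} cannot be replaced in Theorem \ref{mthm} by any weaker condition on the distribution of $p$. By iv), in Theorem \ref{t:uniq} one can neither reverse the monotonicity in a) nor drop \eqref{slog} in b). By Observation \ref{o:pv}, the weak solutions of \cite{PV} are not unique either. We do not claim that \eqref{H1} and \eqref{H2} are necessary for each individual exponent outside the classes in i) and iii).
\end{remark}

\end{document}
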